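\documentclass[11pt]{amsart}
\usepackage[a4paper,hmargin=3.2cm,vmargin=3.5cm]{geometry}
\usepackage{amssymb,mathrsfs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand\C{\mathbb{C}}
\newcommand\Ascr{\mathscr{A}}
\newcommand\Cscr{\mathscr{C}}
\newcommand\ggot{\mathfrak{g}}
\newcommand\dibar{\overline\partial}
\newcommand\supp{\operatorname{supp}}
\newcommand\dist{\operatorname{dist}}

\begin{document}

\begin{center}
{\bf\LARGE An elementary proof of Arakelian's theorem\\[1mm] for maps to homogeneous manifolds}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace*{0.5cm}

\begin{quote}
{\small
\noindent{\bf Abstract}\hspace*{0.1cm}
We give a short proof of Forstneri\v c's extension of Arakelian's approximation theorem to maps from plane domains into compact complex homogeneous manifolds. The analytic tools are Mergelyan's theorem for functions, the Cauchy--Green operator and the contraction principle. Neither Stein neighborhoods nor the Oka principle are needed.

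\vspace*{0.2cm}
\noindent{\bf Keywords}\hspace*{0.1cm} Arakelian's theorem, Mergelyan's theorem, homogeneous manifold, Cartan's lemma

\vspace*{0.1cm}
\noindent{\bf MSC (2020):}\hspace*{0.1cm} 30E10, 32E30, 32H02, 32M10}
\end{quote}

\section{Introduction}\label{sec:intro}

The purpose of this paper is to derive Arakelian's theorem for maps with values in homogeneous manifolds directly from Mergelyan's theorem on polynomial approximation.

Let $X\subset\C$ be a domain and $X^*=X\cup\{*\}$ its one point compactification. A closed subset $E$ of $X$ is an {\em Arakelian set} if $X^*\setminus E$ is connected and locally connected. By the work of N.\ U.\ Arakelian \cite{Arakelian1964,Arakelian1968}, these are precisely the sets on which every continuous function, holomorphic in the interior $\mathring E$, is a uniform limit of holomorphic functions on $X$. The following generalisation is due to F.\ Forstneri\v c \cite[Theorem 1.1]{Forstneric2019}.

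\begin{theorem}\label{th:main}
Let $E$ be an Arakelian set in a domain $X\subset\C$. Let $Y$ be either a compact complex homogeneous manifold with a Riemannian distance, or $\C^n$ with the Euclidean distance. Given $\epsilon>0$ and a continuous map $f\colon X\to Y$ that is holomorphic in $\mathring E$, there is a holomorphic map $F\colon X\to Y$ with
\[
	\sup_{z\in E}\dist(F(z),f(z))<\epsilon.
\]
Moreover, $F$ can be chosen to omit any given closed set $M\subset Y$ of Hausdorff dimension less than $2\dim Y-2$.
\end{theorem}

The proof in \cite{Forstneric2019} first establishes a Mergelyan theorem for maps to Oka manifolds. This uses E.\ Poletsky's theorem on Stein neighborhoods of graphs \cite{Poletsky2013}, a localization theorem of A.\ Boivin and B.\ Jiang \cite{BoivinJiang2004}, the embedding and tubular neighborhood theorems for Stein manifolds, and the Oka principle. The resulting approximations are then glued by means of Poletsky's theorem, Cartan's Theorem B, and a splitting lemma for holomorphic sprays. None of these results is used here. In particular, the Mergelyan theorems of \cite{Forstneric2019} for more general targets are bypassed, and we do not reprove them.

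Our proof repeats a single operation. Suppose that $Y$ is homogeneous under a complex Lie group $G$, that $f$ is given on a closed set $S$, and that $Q$ is a square. If
\[
	f=h\,e^{\xi}y_0\quad\text{on } S\cap Q,
\]
where $y_0\in Y$, the map $h\colon\C\to G$ is entire, and $\xi$ takes values in the Lie algebra, then we replace $\xi$ by a polynomial and correct the error by a $G$-valued map close to the identity. The new map is close to $f$ on all of $S$, and it is holomorphic near $Q$ (Lemma \ref{lem:square}). Such a representation of $f$ is easy to find in two cases: when $Q$ is small, and when $S$ meets $Q$ only along three of its sides. The first case lets us make $f$ holomorphic across the boundary of $S$, and the second lets us enlarge $S$. The theorem follows in Sect.\ \ref{sec:proof}. In Sect.\ \ref{sec:remark} we note that the same proof applies to noncompact homogeneous manifolds, and to maps given only on $E$.

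Several of the ingredients are well known. As in \cite{Forstneric2019}, the exhaustion and the use of the Cauchy--Green operator follow J.-P.\ Rosay and W.\ Rudin \cite{RosayRudin1989}, and the omission of $M$ follows J.\ Winkelmann \cite{Winkelmann1998}. Lemma \ref{lem:Cartan} is a form of H.\ Cartan's lemma on holomorphic matrices \cite{Cartan1940}. Approximation of group-valued maps through products of exponentials goes back to Cartan and H.\ Grauert \cite{Grauert1957}, and attaching small pieces one at a time is the bumping method of Oka theory (see \cite[Chapter 5]{Forstneric2017}). For compact sets, Mergelyan's theorem with homogeneous targets was obtained by T.\ Dietmair \cite{Dietmair1993}, and Cartan type patching was applied to manifold-valued approximation by D.\ Chakrabarti \cite{Chakrabarti2008}. A rough entire approximation followed by polynomial approximation in local coordinates, similar to our use of $h$ and $\xi$, appears in recent work of S.\ An et al.\ \cite{An2026} on Oka manifolds. Our contribution is to reduce the whole theorem to Lemma \ref{lem:square}.

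\section{Preliminaries}\label{sec:prelim}

Let $G$ be a complex Lie group acting holomorphically and transitively on $Y$; for $Y=\C^n$ we take the group of translations. Passing to the component of $Y$ containing $f(X)$ and to the identity component of $G$, we may assume that $Y$ and $G$ are connected. Denote by $\ggot$ the Lie algebra of $G$ and by $\xi\mapsto e^\xi$ the exponential map. The metric on $Y$ is complete, and the vector fields generating the action are bounded. Hence, for a suitably scaled Hermitian norm on $\ggot$,
\begin{equation}\label{eq:dist}
	\dist(e^\xi y,y)\le|\xi|,\qquad y\in Y,\ \xi\in\ggot.
\end{equation}
Fix a point $y_0\in Y$. The orbit map $g\mapsto gy_0$ is a holomorphic fibre bundle $G\to Y$, so $\xi\mapsto e^\xi y_0$ is a submersion at $0$. We fix an open neighborhood $W$ of $y_0$ and a holomorphic map $\sigma\colon W\to\ggot$ such that
\begin{equation}\label{eq:sigma}
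	e^{\sigma(y)}y_0=y,\qquad y\in W.
\end{equation}

Given a closed subset $S$ of $X$, let $\Ascr(S)$ denote the set of continuous maps into $Y$ that are defined in some open neighborhood of $S$ in $X$ and are holomorphic in $\mathring S$. A map is {\em holomorphic at a point} if it is holomorphic in a neighborhood of that point. If $L\subset X$ is compact, an interior point of $S\cup L$ lies in $L$ or in $\mathring S$. Thus a continuous map near $S\cup L$ belongs to $\Ascr(S\cup L)$ as soon as it is holomorphic at all points of $\mathring S\cup L$. Squares are always closed, and $\|\cdot\|$ is the supremum norm.

We use two classical results, both applied componentwise to $\ggot$-valued maps.

\smallskip
\noindent{\em Mergelyan's theorem} \cite{Mergelyan1951}. If $K\subset\C$ is compact and $\C\setminus K$ is connected, then every continuous function on $K$ that is holomorphic in $\mathring K$ is a uniform limit of polynomials.

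\smallskip
\noindent{\em The Cauchy--Green operator} (see \cite[Chapter I]{Vekua1962}). If $\phi$ is a bounded measurable function on $\C$ vanishing outside a compact set $K$, then
\[
	T\phi(z)=\frac1\pi\int_{\C}\frac{\phi(\zeta)}{z-\zeta}\,dA(\zeta)
\]
is H\"older continuous on $\C$, and $\|T\phi\|\le c\|\phi\|$ with $c$ depending only on $K$. On every open set where $\phi$ is locally H\"older continuous, $T\phi$ is of class $\Cscr^1$ and $\dibar T\phi=\phi$. Here $\dibar=\partial/\partial\bar z$.

\smallskip
By a {\em hole} of a closed set $S\subset X$ we mean a component of $X\setminus S$ with compact closure in $X$.

\begin{lemma}\label{lem:holes}
\begin{enumerate}
\item[\rm(i)] If $S$ has no holes and $Q\subset X$ is a square, then $\C\setminus(S\cap Q)$ is connected.
\item[\rm(ii)] An Arakelian set $E$ has no holes. For every compact set $L\subset X$, the union of the holes of $E\cup L$ is contained in a compact subset of $X$.
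\end{enumerate}
\end{lemma}

\begin{proof}
(i) A bounded component of $\C\setminus(S\cap Q)$ would lie in $Q\setminus S$ and have its boundary in $S$, so it would be a hole of $S$.

(ii) A hole of a closed set $S$ is open and closed in $X^*\setminus S$, so it misses every connected subset of $X^*\setminus S$ containing $*$. Hence $E$ has no holes. By local connectedness, $*$ has a connected neighborhood in $X^*\setminus E$ disjoint from $L$. This neighborhood contains $X\setminus(E\cup L')$ for some compact $L'\subset X$, and so all holes of $E\cup L$ lie in $L'$.
\end{proof}

\section{A gluing lemma on squares in $\C$}\label{sec:gluing}

We begin with a version of Cartan's lemma. It is important that the constants do not depend on the set $V$.

\begin{lemma}\label{lem:Cartan}
For every smooth function $\chi\colon\C\to[0,1]$ with compact support there are constants $\delta,C>0$ with the following property. If $V\subset\C$ is open and $\eta\colon V\to\ggot$ is holomorphic with $\|\eta\|\le\delta$, then there is a continuous map $\kappa\colon\C\to\ggot$ with $\|\kappa\|\le C\|\eta\|$ such that $e^\kappa e^{\chi\eta}$ is holomorphic on $V$, and $\kappa$ is holomorphic on every open set where $\chi$ is constant.
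\end{lemma}

\begin{proof}
Set $b=\eta\,\dibar\chi$ on $V$ and $b=0$ on $\C\setminus V$. Since $(t,z)\mapsto e^{t\eta(z)}$ is holomorphic on $\C\times V$, the chain rule gives $(\dibar e^{\chi\eta})\,e^{-\chi\eta}=b$ on $V$. (Multiplication of a tangent vector by a group element means translation.) Let $J(\xi)\colon\ggot\to\ggot$ be the differential of the exponential map at $\xi$, followed by the left translation by $e^{-\xi}$. For any $\Cscr^1$ map $\kappa\colon V\to\ggot$, the product rule gives
\begin{equation}\label{eq:dbar}
	e^{-\kappa}\,\dibar\bigl(e^\kappa e^{\chi\eta}\bigr)\,e^{-\chi\eta}=J(\kappa)\,\dibar\kappa+b.
\end{equation}
As $J(0)$ is the identity, $J(\xi)^{-1}$ exists and is bounded and Lipschitz on some ball $|\xi|\le r$. On the complete metric space of continuous maps $\kappa\colon\C\to\ggot$ with $\|\kappa\|\le r$, consider the operator
\[
	\Phi(\kappa)=-T\bigl(J(\kappa)^{-1}b\bigr).
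\]
Since $b$ vanishes outside $\supp\chi$, there is a constant $C>0$, independent of $V$ and $\eta$, such that
\[
	\|\Phi(\kappa)\|\le C\|\eta\|,\qquad
	\|\Phi(\kappa)-\Phi(\kappa')\|\le C\|\eta\|\,\|\kappa-\kappa'\|.
\]
Take $\delta=\min\{r,1/2\}/C$. Then $\Phi$ is a contraction of this space, and its fixed point $\kappa$ is H\"older continuous with $\|\kappa\|\le C\|\eta\|$. On every open set where $b$ is smooth, it follows that $\kappa$ is of class $\Cscr^1$ and $J(\kappa)\dibar\kappa+b=0$. This applies to $V$, where \eqref{eq:dbar} therefore vanishes. It also applies to open sets where $\chi$ is constant, and there $b=0$.
\end{proof}

The next lemma is the main step of the proof.

\begin{lemma}\label{lem:square}
Let $S\subset X$ be closed, $f\in\Ascr(S)$, and let $Q\subset X$ be a square. Assume the following two conditions.
\begin{enumerate}
\item[\rm(a)] $\C\setminus(S\cap Q')$ is connected for all slightly larger concentric squares $Q'\supset Q$.
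\item[\rm(b)] There is a holomorphic map $h\colon\C\to G$ such that $h(z)^{-1}f(z)\in W$ for all $z\in S\cap Q$.
\end{enumerate}
Then $f$ can be approximated uniformly on $S$ by maps $\tilde f\in\Ascr(S\cup Q)$ that are holomorphic at every point of $Q$, and at every point of $S$ at which $f$ is holomorphic.
\end{lemma}

\begin{proof}
Let $U$ be the open set on which $f$ is defined, and let $\Omega\supset\mathring S$ be the open set of points at which it is holomorphic. By (b), $U_1=\{z\in U: h(z)^{-1}f(z)\in W\}$ is an open neighborhood of $S\cap Q$. Choose a square $Q'\subset X$ with $Q\subset\mathring Q'$ such that $K=S\cap Q'$ lies in $U_1$ and has connected complement. Choose a smooth function $\chi\colon\C\to[0,1]$, supported in $Q'$, which equals $1$ on an open set $D\supset Q$. Let $\delta$ and $C$ be given by Lemma \ref{lem:Cartan}. Let $0<\tau\le\delta$ be so small that the exponential map takes the ball $\{|\xi|<\tau\}$ biholomorphically onto an open set $N\subset G$.

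The map $\xi=\sigma(h^{-1}f)\colon U_1\to\ggot$ is continuous, it is holomorphic on $U_1\cap\Omega\supset\mathring K$, and $f=he^\xi y_0$ by \eqref{eq:sigma}. By Mergelyan's theorem there is a polynomial $p\colon\C\to\ggot$ so close to $\xi$ on $K$ that $he^pe^{-\xi}h^{-1}$ maps $K$ into $N$. It then maps an open set $V$, with $K\subset V\subset U_1$, into $N$. Write
\[
	he^pe^{-\xi}h^{-1}=e^\eta,\qquad |\eta|<\tau\quad\text{on } V.
\]
The map $\eta$ is continuous on $V$ and holomorphic on $V\cap\Omega$, and $e^\eta f=he^py_0$ on $V$. Let $\kappa$ be given by Lemma \ref{lem:Cartan} for the restriction of $\eta$ to $V\cap\Omega$, and set
\[
	\tilde f=\begin{cases}
		e^\kappa\, he^py_0 & \text{on } D,\\
		e^\kappa e^{\chi\eta}f & \text{on } V,\\
		e^\kappa f & \text{on } U\setminus\supp\chi.
	\end{cases}
\]
These three open sets cover $S\cup Q$, and the formulas agree on the overlaps. The map $\tilde f$ is continuous. By the choice of $\kappa$ it is holomorphic on $D$, on $V\cap\Omega$, and on $\Omega\setminus\supp\chi$, hence at every point of $Q\cup(S\cap\Omega)$. Finally, $S$ is covered by the last two of the three sets, so \eqref{eq:dist} gives $\dist(\tilde f,f)\le(C+1)\tau$ on $S$. As $\tau$ can be arbitrarily small, the lemma follows.
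\end{proof}

On an arc, condition (b) holds for every continuous map.

\begin{lemma}\label{lem:arc}
Given a compact simple polygonal arc $I\subset\C$ and a continuous map $f\colon I\to Y$, there is a holomorphic map $h\colon\C\to G$ such that $h(z)^{-1}f(z)\in W$ for all $z\in I$.
\end{lemma}

\begin{proof}
Lift $f$ to a path $\gamma\colon I\to G$ with $\gamma y_0=f$. Since $G$ is connected, there is a homotopy $\gamma_t\colon I\to G$ from $\gamma_0=1$ to $\gamma_1=\gamma$. For large $k$, the maps $\gamma_{(j-1)/k}^{-1}\gamma_{j/k}$ are uniformly close to $1$ and so have continuous logarithms $\phi_j\colon I\to\ggot$. Thus $\gamma=e^{\phi_1}\cdots e^{\phi_k}$. By Mergelyan's theorem we can approximate each $\phi_j$ uniformly on $I$ by a polynomial $p_j$. Then $h=e^{p_1}\cdots e^{p_k}$ is close to $\gamma$ on $I$, and $h^{-1}f=h^{-1}\gamma y_0$ is close to $y_0$.
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

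The induction step is provided by the following proposition, whose proof consists of finitely many applications of Lemma \ref{lem:square}.

\begin{proposition}\label{prop:step}
If $S\subset X$ is a closed set without holes and $L\subset X$ is compact, then every $f\in\Ascr(S)$ can be approximated uniformly on $S$ by maps in $\Ascr(S\cup L)$.
\end{proposition}

\begin{proof}
By enlarging $L$, we may assume that it is a finite union of squares of a square grid in $\C$.

\smallskip
\noindent{\em Step 1: We may assume that $f$ is holomorphic at every point of $S\cap L$.}
By transitivity and continuity, $S\cap L$ is covered by finitely many small squares $Q\subset X$ such that $f(S\cap Q)\subset g_QW$ for some $g_Q\in G$. These inclusions persist under sufficiently small uniform changes of $f$ on $S$. They give condition (b) with the constant map $h=g_Q$, and (a) holds by Lemma \ref{lem:holes}(i). Apply Lemma \ref{lem:square} to these squares in turn, always with the same set $S$. Each application makes the map holomorphic at the points of one more square, and keeps it holomorphic at the points of $S$ where it was so before.

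\smallskip
\noindent{\em Step 2: Ordering the squares of $L$.}
Let $\Omega$ be the set of points at which $f$ is holomorphic. By Step 1, $L\setminus\Omega$ is a compact subset of $X\setminus S$. By a {\em chain} we mean a finite sequence of grid squares, all disjoint from $S$, such that consecutive ones have a common side and the last one is not contained in $L$.

We claim that, after subdividing the grid, every grid square meeting $L\setminus\Omega$ is the first member of a chain. Since $S$ has no holes, no component of $X\setminus S$ is contained in $L$. Hence $L\setminus\Omega$ is covered by finitely many connected open sets $D_i\Subset X\setminus S$, none of them contained in $L$. Subdivide the grid so finely that no square meets both $S$ and some $D_i$. If a square meets $D_i$, we can join its interior to a point outside $L$ by a polygonal path in $D_i$ avoiding the vertices of the grid. The squares along this path give a chain, which proves the claim.

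Let $Q_1,\ldots,Q_k$ be the grid squares in $L$ at which a chain begins, numbered so that the length of a shortest chain from $Q_j$ is nonincreasing in $j$. Let $S_0$ be the union of $S$ and the remaining grid squares in $L$. These squares lie in $\Omega$ by the claim, so $f\in\Ascr(S_0)$. Set $S_j=S_{j-1}\cup Q_j$; then $S_k=S\cup L$.

\smallskip
\noindent{\em Step 3: Attaching the squares.}
It remains to approximate an arbitrary map in $\Ascr(S_{j-1})$, uniformly on $S_{j-1}$, by maps in $\Ascr(S_j)$. Let $R$ be the second square of a shortest chain from $Q_j$. Either $R\not\subset L$, or $R=Q_i$ for some $i>j$. Since $Q_j$ misses $S$, the set $S_{j-1}$ coincides near $Q_j$ with a union of some of the eight grid squares surrounding $Q_j$, and $R$ is not among them.

Thus, for a slightly larger concentric square $Q'$, the set $S_{j-1}\cap Q'$ is a union of some of the eight rectangles into which the grid divides the frame $Q'\setminus\mathring Q_j$. Each omitted rectangle opens to the exterior of $Q'$, and $\mathring Q_j$ is joined to the exterior through $R$. This gives condition (a). Furthermore, $S_{j-1}\cap Q_j$ is a union of sides and vertices of $Q_j$, contained in the arc $I$ formed by the three sides other than $Q_j\cap R$. As $Y$ is connected, the restriction of our map to $S_{j-1}\cap Q_j$ extends continuously to $I$, and Lemma \ref{lem:arc} gives condition (b). Lemma \ref{lem:square} now provides the required approximation.
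\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
By Lemma \ref{lem:holes}(ii) we can choose compact sets $L_1\subset L_2\subset\cdots$ in $X$, whose interiors exhaust $X$, such that $L_{i+1}$ contains all holes of $E\cup L_i$. Set $E_0=E$, and for $i\ge1$ let $E_i$ be the union of $E\cup L_i$ and its holes. Every $E_i$ is closed in $X$ and has no holes, and
\[
	E_{i-1}\subset E_i\subset E_{i-1}\cup L_{i+1},\qquad i\ge 1.
\]
Starting with $f_0=f$, Proposition \ref{prop:step} with $S=E_{i-1}$ and $L=L_{i+1}$ gives maps $f_i\in\Ascr(E_i)$ such that
\[
	\sup_{E_{i-1}}\dist(f_i,f_{i-1})<2^{-i}\epsilon,\qquad i\ge1.
\]
Since $Y$ is complete, the sequence $f_i$ converges uniformly on each $E_j$. The interiors of these sets exhaust $X$, so the limit $F\colon X\to Y$ is holomorphic, and $\sup_E\dist(F,f)<\epsilon$.

For the last assertion, let $m=\dim Y$ and $q=\dim G$. If $B\subset\ggot$ is a small ball around $0$, the map
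\[
	\Psi\colon B\times X\to Y,\qquad\Psi(\xi,z)=e^\xi F(z),
\]
is a submersion. Hence $\Psi^{-1}(M)$ is covered by countably many smooth images of products of subsets of $M$ with cubes of real dimension $2q+2-2m$. Its Hausdorff dimension is therefore at most $\dim_H M+2q+2-2m<2q$, and so its projection to $B$ has measure zero. For $\xi\in B$ outside this projection, the holomorphic map $e^\xi F$ omits $M$. By \eqref{eq:dist} it is within $|\xi|$ of $F$ on $X$, and $|\xi|$ can be taken arbitrarily small.
\end{proof}

\section{A remark on noncompact homogeneous manifolds}\label{sec:remark}

The only properties of the metric used above are completeness and \eqref{eq:dist}. Moreover, the values of $f$ were used only near $E$. This gives a somewhat more general statement.

\begin{corollary}\label{cor:general}
Let $Y=G/H$, where $G$ is a connected complex Lie group and $H$ is a closed complex subgroup. Give $Y$ the quotient of a right invariant Hermitian metric on $G$. Then the conclusions of Theorem \ref{th:main} hold for every continuous map $f\colon E\to Y$ that is holomorphic in $\mathring E$.
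\end{corollary}

\begin{proof}
Right translations by $H$ are isometries of the complete manifold $G$. Hence the quotient metric is well defined and complete, and $G\to Y$ is a Riemannian submersion. The curve $t\mapsto e^{t\xi}g$ has constant speed $|\xi|$, which gives \eqref{eq:dist}. After embedding $Y$ smoothly in a Euclidean space, Tietze's theorem and a tubular neighborhood retraction extend $f$ continuously to a neighborhood of $E$. Thus $f\in\Ascr(E)$, and the proof in Sect.\ \ref{sec:proof} applies.
\end{proof}

\end{document}
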